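\documentclass[10pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\sn}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{Null 2-type submanifolds of non-constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Euclidean submanifold whose mean curvature vector field satisfies $\Delta H=\lambda H$ need not have constant mean curvature: there are explicit entire graphs of this kind for every $\lambda>0$ and in every dimension $m\geq 4$. The four-dimensional ones are pseudo-umbilical, so the dimension left out of Dimitri\'c's argument is a true exception for this equation. We also find which compact intervals occur as the range of the mean curvature in dimension four, and prove a uniqueness theorem for helicoidal solutions.
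\end{abstract}

\maketitle

\section{Introduction}

Minimal submanifolds of Euclidean spaces and of their hyperspheres are those whose position vector is, up to a translation, an eigenfunction of the Laplacian. Since an isometric immersion $x:(M^m,g)\to\rn^n$ satisfies $\Delta x=-mH$, a wider class is obtained by asking only that the mean curvature vector field be an eigenfunction:
\begin{equation}\label{main}
\Delta H=\lambda H,\qquad \lambda\in\rn .
\end{equation}
This is the Euler--Lagrange equation of the functional
$$x\longmapsto \frac12\int_M \big(|\Delta x|^2-\lambda |dx|^2\big)\, v_g ,$$
the metric $g$ being held fixed. For $\lambda=0$ its solutions are the {\em biharmonic} submanifolds. For $\lambda\neq0$, Chen~\cite{Chen89} showed that they are minimal, minimal in a hypersphere, or of {\em null $2$-type}. The last term means that $x=x_0+x_1$ for non-constant maps with $\Delta x_0=0$ and $\Delta x_1=\lambda x_1$.

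The basic question about \eqref{main} is whether it forces the mean curvature $|H|$ to be constant. When $\lambda=0$ this is equivalent to Chen's conjecture that biharmonic submanifolds are minimal, recently proved for hypersurfaces (see~\cite{FHY}) and for surfaces~\cite{Wang}. When $\lambda\neq0$ it is the first step in Chen's problem of classifying null $2$-type submanifolds (\cite{Chen91} and \cite[Problem 10]{Chen14}), and he raised it explicitly for surfaces in $\rn^4$. The answer is positive for surfaces in $\rn^3$~\cite{Chen88}, hypersurfaces in $\rn^4$~\cite{HV}, hypersurfaces with at most two principal curvatures~\cite{FL}, $\delta(3)$-ideal hypersurfaces~\cite{CF} and surfaces with parallel normalized mean curvature vector field~\cite{Li}. We know of no earlier solution of \eqref{main}, in any dimension or codimension, with non-constant mean curvature.

The purpose of this article is to show that the answer is negative for every $\lambda>0$ and every $m\geq4$, even for entire analytic graphs in $\rn^{m+6}$ (Theorem~\ref{thm1}). The simplest example, with $m=\lambda=4$ and a parameter $0<k<1$, is
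\begin{equation}\label{simple}
x(r,\theta)=\Big(\int_0^r\sqrt{1-k^2\sin^2 t}\,dt,\ \sqrt{1-k^2}\,\theta,\ k\cos r\,\psi(\theta)\Big)\in\rn^{10},
\end{equation}
where $(r,\theta)\in\rn\times\rn^3$ and $\psi:\rn^3\to\sn^5$ is the isometric covering of the minimal Clifford torus. It belongs to a two-parameter family in which the range of $|H|^2$ is any interval allowed by the maximum principle (Theorem~\ref{thm2}). There are also compact examples in flat tori (Corollary~\ref{cor3}).

The place to look for such submanifolds is indicated by the biharmonic stress-energy tensor, which is divergence free on solutions of \eqref{main}. On a pseudo-umbilical submanifold it is a constant multiple of $(4-m)|H|^2g$, so $|H|$ is constant unless $m=4$. This argument goes back to Dimitri\'c~\cite{Dimitric}, for $\lambda=0$, and says nothing in dimension four. Maeta~\cite{Maeta} recently showed that in codimension two the conclusion also holds for $m=4$, whatever the value of $\lambda$. The submanifold \eqref{simple} is pseudo-umbilical, so for $\lambda>0$ it fails in higher codimension (Corollary~\ref{cor2}).

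Our last result shows that dimension four appears even when pseudo-umbilicity is not assumed: a natural class of helicoidal submanifolds contains solutions of non-constant mean curvature in no other dimension (Theorem~\ref{thm3}).

The cases $m=2,3$ and the case $\lambda=0$ of the question are not settled here.

We use the sign convention $\Delta=-\di\grad$, and apply $\Delta$ to vector-valued maps componentwise. The second fundamental form is $B$, the mean curvature vector field is $H=\frac1m\tr B$, and $\la A_HX,Y\ra=\la B(X,Y),H\ra$. A submanifold is {\em pseudo-umbilical} if $A_H=|H|^2I$. Manifolds are connected and without boundary, maps are smooth, and $\sn^l$ is the unit sphere.

\section{The stress-energy tensor and the equation $\Delta H=\lambda H$}

The tangential part of \eqref{main} does not involve $\lambda$. It is a conservation law for the following tensor, introduced by Jiang~\cite{Jiang} and obtained by varying the metric in~\cite{LMO}.

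\begin{definition}
The biharmonic stress-energy tensor of an isometric immersion $x:(M^m,g)\to\rn^n$ is
$$S_2(X,Y)=2m\la A_HX,Y\ra-\frac{m^2}{2}|H|^2g(X,Y).$$
\end{definition}

Its divergence is computed in \cite{Jiang,LMO}. For a Euclidean target the proof is short, so we include it.

\begin{proposition}\label{prop1}
For any isometric immersion $x:(M^m,g)\to\rn^n$,
$$\di S_2=m\la\Delta H,dx\ra .$$
In particular, $\di S_2=0$ if $x$ satisfies \eqref{main}.
\end{proposition}
\begin{proof}
Subscripts on $x$, $H$ and $|H|^2$ denote covariant derivatives in an orthonormal frame, and repeated indices are summed. Since $H$ is normal,
$$T_{ij}:=\la x_{ij},H\ra=-\la x_j,H_i\ra=-\la x_i,H_j\ra,\qquad T_{ii}=m|H|^2 .$$
Differentiating the last two expressions for $T_{ij}$, and then the trace, gives
\begin{align*}
(\di T)_j&=-\la x_{ij},H_i\ra+\la x_j,\Delta H\ra ,\\
(\di T)_j&=-\tfrac m2(|H|^2)_j-\la x_i,H_{ij}\ra ,\\
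m(|H|^2)_j&=-\la x_{ij},H_i\ra-\la x_i,H_{ij}\ra .
\end{align*}
Subtracting the third equation from the sum of the first two, we obtain
$$\la x_j,\Delta H\ra=2(\di T)_j-\tfrac m2(|H|^2)_j=\tfrac1m(\di S_2)_j .$$
\end{proof}

On a pseudo-umbilical submanifold, $S_2=\frac{m(4-m)}{2}|H|^2g$. The argument used for biharmonic submanifolds in \cite{Dimitric,BMO} therefore applies to every $\lambda$.

\begin{corollary}\label{cor1}
A pseudo-umbilical solution of \eqref{main} of dimension $m\neq4$ has constant mean curvature.
\end{corollary}

We shall need two elementary properties of solutions whose mean curvature is not constant. The first is part of Chen's description of \eqref{main} in \cite{Chen89}.

\begin{proposition}\label{prop2}
Let $x:(M^m,g)\to\rn^n$ be a solution of \eqref{main} with $|H|$ non-constant.
\begin{enumerate}
\item[i)] If $\lambda\neq0$, then $x$ is of null $2$-type.
\item[ii)] If $|H|$ attains its maximum, then $|H|^2<\lambda/m$ everywhere.
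\end{enumerate}
\end{proposition}
\begin{proof}
i) The map $x_1=-\frac m\lambda H$ is non-constant and $\Delta x_1=\lambda x_1=\Delta x$, so $x_0=x-x_1$ is harmonic. If $x_0$ were constant, then $d|x_1|^2=2\la x_1,dx\ra=0$, contrary to the hypothesis.

ii) Put $f=|H|^2$. Since $|dH|^2\geq|A_H|^2\geq mf^2$,
$$-\tfrac12\Delta f=|dH|^2-\lambda f\geq f(mf-\lambda).$$
At a maximum point $f>0$ and $\Delta f\geq0$, so the function $u=\lambda-mf$ is non-negative there, and hence on all of $M$. The same inequality reads $\Delta u+2mfu\geq0$. By the strong maximum principle, $u$ is either positive or identically zero, and the second case is excluded.
\end{proof}

\section{Solutions of non-constant mean curvature}

We first construct pseudo-umbilical submanifolds of non-constant mean curvature in every dimension $m\geq2$. All components of $H$ but one will satisfy \eqref{main}, and the error in the remaining one will carry the factor $4-m$.

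Put $d=m-1$. For $s>0$, define $\psi_s:\rn^d\to\cn^d=\rn^{2d}$ by
$$\psi_s(\theta)=\frac1{\sqrt d}\Big(e^{i\sqrt{sd}\,\theta_1},\dots,e^{i\sqrt{sd}\,\theta_d}\Big).$$
Writing $\partial_j=\partial/\partial\theta_j$, we have
\begin{equation}\label{psi}
|\psi_s|=1,\qquad \la\partial_j\psi_s,\partial_l\psi_s\ra=-\la\partial_j\partial_l\psi_s,\psi_s\ra=s\,\delta_{jl},\qquad \sum_{j}\partial_j^2\psi_s=-sd\,\psi_s .
\end{equation}
Given real numbers $p>q\geq1$, let
$$\alpha=\sqrt{1-\frac1p},\qquad\beta=\sqrt{1-\frac1q},$$
$$\rho(r)=\sqrt{p\cos^2r+q\sin^2r},\qquad z(r)=\frac1{\sqrt{pq}}\int_0^r\rho(t)\,dt,$$
and define $x_{p,q}:\rn\times\rn^d\to\rn\times\rn^d\times\cn^d\times\cn^d$ by
\begin{equation}\label{family}
x_{p,q}(r,\theta)=\big(z(r),\ \theta,\ \alpha\cos r\,\psi_p(\theta),\ \beta\sin r\,\psi_q(\theta)\big).
\end{equation}
When $q=1$ the last block vanishes and we omit it.

\begin{lemma}\label{lem1}
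The function $\rho$ satisfies
$$\rho\rho'=(q-p)\sin r\cos r,\qquad (\rho')^2=p+q-\rho^2-\frac{pq}{\rho^2},\qquad \rho''=-\rho+\frac{pq}{\rho^3}.$$
\end{lemma}
\begin{proof}
The first formula comes from differentiating $\rho^2$. Since $p-\rho^2=(p-q)\sin^2r$ and $\rho^2-q=(p-q)\cos^2r$, its square is $\rho^2(\rho')^2=(p-\rho^2)(\rho^2-q)$, which is the second formula. The third follows by differentiation, because the zeros of $\rho'$ are isolated.
\end{proof}

\begin{proposition}\label{prop3}
The map $x=x_{p,q}$ is an embedding of $\rn^m$ onto the graph of a bounded analytic map defined on $\rn\times\rn^d$. Moreover:
\begin{enumerate}
\item[i)] the induced metric is $g=dr^2+\rho^2(d\theta_1^2+\dots+d\theta_d^2)$;
\item[ii)] $x$ is pseudo-umbilical, with $H=\partial_r^2x$ and $|H|^2=1-\rho^{-2}$;
\item[iii)] if $e_0=(1,0,0,0)$ is the unit vector of the first factor, then
$$\Delta H-mH=(4-m)\sqrt{pq}\,\frac{\rho'}{\rho^4}\,e_0 .$$
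\end{enumerate}
\end{proposition}
\begin{proof}
Since $z'\geq1/\sqrt p$, the map $(r,\theta)\mapsto(z(r),\theta)$ is an analytic diffeomorphism of $\rn^m$. This proves the first assertion.

i) By \eqref{psi}, $\la\partial_rx,\partial_jx\ra=0$, while
\begin{align*}
|\partial_rx|^2&=\frac{\cos^2r}{q}+\frac{\sin^2r}{p}+\alpha^2\sin^2r+\beta^2\cos^2r=1,\\
\la\partial_jx,\partial_lx\ra&=\big(1+(p-1)\cos^2r+(q-1)\sin^2r\big)\delta_{jl}=\rho^2\delta_{jl}.
\end{align*}

ii) The Laplacian of $g$ is
$$\Delta=-\partial_r^2-d\,\frac{\rho'}{\rho}\,\partial_r-\frac1{\rho^2}\sum_j\partial_j^2 .$$
Hence $\Delta\theta=0$ and, as $z'$ is a constant multiple of $\rho$, $\Delta z=-mz''$. By \eqref{psi} and Lemma~\ref{lem1},
\begin{equation}\label{eigen}
\begin{aligned}
\Delta(\cos r\,\psi_p)&=\Big(1+d\,\frac{(q-p)\sin^2r+p}{\rho^2}\Big)\cos r\,\psi_p=m\cos r\,\psi_p,\\
\Delta(\sin r\,\psi_q)&=\Big(1+d\,\frac{(p-q)\cos^2r+q}{\rho^2}\Big)\sin r\,\psi_q=m\sin r\,\psi_q .
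\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{H}
H=-\frac1m\Delta x=\Big(\frac{\rho'}{\sqrt{pq}},\ 0,\ -\alpha\cos r\,\psi_p,\ -\beta\sin r\,\psi_q\Big)=\partial_r^2x .
\end{equation}
Now
$$\alpha^2\cos^2r+\beta^2\sin^2r=1-\frac{q\cos^2r+p\sin^2r}{pq}=1-\frac{p+q-\rho^2}{pq},$$
so the second formula of Lemma~\ref{lem1} gives
$$|H|^2=\frac{(\rho')^2}{pq}+1-\frac{p+q-\rho^2}{pq}=1-\frac1{\rho^2}.$$
Since $H$ is normal, the components of $\la B,H\ra$ are the inner products of $H$ with the second partial derivatives of $x$. These are
$$\la\partial_r^2x,H\ra=|H|^2,\qquad\la\partial_r\partial_jx,H\ra=0,$$
$$\la\partial_j\partial_lx,H\ra=(p\alpha^2\cos^2r+q\beta^2\sin^2r)\delta_{jl}=(\rho^2-1)\delta_{jl}=|H|^2\rho^2\delta_{jl}.$$
Thus $\la B,H\ra=|H|^2g$.

iii) By \eqref{eigen} and \eqref{H}, only the first component of $\Delta H-mH$ can be non-zero. The third formula of Lemma~\ref{lem1} gives
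$$\Delta\rho'=-\frac{(\rho^d\rho'')'}{\rho^d}=\frac{(\rho^{m}-pq\,\rho^{m-4})'}{\rho^{m-1}}=m\rho'+(4-m)\,pq\,\frac{\rho'}{\rho^4},$$
and it remains to divide by $\sqrt{pq}$.
\end{proof}

\begin{remark}
By \eqref{psi} and \eqref{eigen}, the map $(\cos r\,\psi_p,\sin r\,\psi_q)$ is a minimal isometric immersion of the same metric $g$ into a unit sphere. For $m=2$ it is one of Lawson's ruled minimal surfaces in $\sn^3$~\cite{Lawson}. The metric $g$ and the eigenfunctions in \eqref{eigen} are the higher-dimensional versions of his.
\end{remark}

Taking $m=4$ removes the error term and yields the main result.

\begin{theorem}\label{thm1}
Let $\lambda>0$ and $m\geq4$. There is a bounded analytic map $\rn^m\to\rn^6$ whose graph satisfies $\Delta H=\lambda H$ and has non-constant mean curvature. This graph is a complete, properly embedded submanifold of null $2$-type in $\rn^{m+6}$. For $m=4$ it is pseudo-umbilical.
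\end{theorem}
\begin{proof}
Take $m=4$, $q=1$ and any $p>1$ in Proposition~\ref{prop3}. We obtain a pseudo-umbilical entire graph $M^4\subset\rn^4\times\cn^3$ with $\Delta H=4H$, and $|H|^2=1-\rho^{-2}$ is not constant.

For $m>4$, consider the cylinder $M^4\times\rn^{m-4}\subset\rn^{m+6}$. Its mean curvature vector field is $\frac4m(H,0)$. This does not depend on the second factor, so it is again an eigenfunction for the eigenvalue $4$, of non-constant length.

Finally, the homothety of ratio $2/\sqrt\lambda$ multiplies both $\Delta$ and $|H|^2$ by $\lambda/4$, and preserves pseudo-umbilicity. An entire graph is properly embedded, hence complete, and it is of null $2$-type by Proposition~\ref{prop2}.
\end{proof}

Formula \eqref{simple} is $x_{p,1}(r,\theta/\sqrt p)$ with $k=\alpha$ and $\psi=\psi_1$. Its mean curvature is given by
$$|H|^2=\frac{k^2\cos^2r}{1-k^2\sin^2r}.$$

Theorem~\ref{thm1} and Corollary~\ref{cor1} together settle the pseudo-umbilical case in all dimensions when $\lambda>0$.

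\begin{corollary}\label{cor2}
Let $\lambda>0$. There exists an $m$-dimensional pseudo-umbilical Euclidean submanifold with $\Delta H=\lambda H$ and non-constant mean curvature if and only if $m=4$.
\end{corollary}

\begin{remark}
Maeta~\cite[Theorem 1.1]{Maeta} proved that a pseudo-umbilical submanifold $M^m\subset\rn^{m+2}$, $m\geq3$, has constant mean curvature as soon as it satisfies the normal part of \eqref{main}, which is the biminimal equation of~\cite{LM}. By Theorem~\ref{thm1}, the hypothesis on the codimension cannot be dropped. The least codimension of a submanifold as in Corollary~\ref{cor2} lies between three and six.
\end{remark}

A Euclidean submanifold of null $2$-type is never compact, since it carries a non-constant harmonic function. However, equation \eqref{main} also makes sense in a flat torus, and the graphs above are periodic.

\begin{corollary}\label{cor3}
For every $\lambda>0$ and $m\geq4$, there is an $m$-torus embedded in a flat $(m+6)$-torus with $\Delta H=\lambda H$ and non-constant mean curvature.
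\end{corollary}
\begin{proof}
Let $m=4$. Replacing $r$ by $r+2\pi$ translates $x_{p,1}$ by $z(2\pi)e_0$, and replacing $\theta_j$ by $\theta_j+2\pi/\sqrt{3p}$ translates it along the $j$-th axis of the factor $\rn^3$. Hence, for every $m\geq4$, the graph of Theorem~\ref{thm1} is invariant under a lattice $\Gamma\subset\rn^m$, and descends to a graph in $(\rn^m/\Gamma)\times\rn^6$. Its projection to $\rn^6$ is bounded, so it remains embedded after dividing $\rn^6$ by a sufficiently coarse lattice.
\end{proof}

With the second parameter $q$ we can also make $H$ nowhere zero, and see that Proposition~\ref{prop2} is the only restriction on the extreme values of $|H|$.

\begin{theorem}\label{thm2}
Let $\lambda\in\rn$ and $0\leq s<t$. The interval $[s,t]$ is the range of $|H|^2$ on some four-dimensional Euclidean submanifold with $\Delta H=\lambda H$ if and only if $t<\lambda/4$. In that case, the submanifold can be chosen to be a pseudo-umbilical entire graph in $\rn^{16}$.
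\end{theorem}
\begin{proof}
The condition is necessary by Proposition~\ref{prop2}. If it holds, define $p>q\geq1$ by
$$1-\frac1q=\frac{4s}{\lambda},\qquad1-\frac1p=\frac{4t}{\lambda}.$$
By Proposition~\ref{prop3} with $m=4$, the embedding $\frac2{\sqrt\lambda}\,x_{p,q}$ is a pseudo-umbilical solution of \eqref{main} in $\rn^{16}$, with $|H|^2=\frac\lambda4(1-\rho^{-2})$. The range of $\rho^2$ is $[q,p]$, so that of $|H|^2$ is $[s,t]$.
\end{proof}

The submanifold \eqref{simple} is swept out by a plane curve under screw motions. We now allow an arbitrary curve and an arbitrary dimension, and drop pseudo-umbilicity. Under a boundedness assumption, equation \eqref{main} alone leads back to dimension four and to the same curve.

\begin{theorem}\label{thm3}
Let $(F,g_F)$ be a Riemannian manifold of dimension $d=m-1\geq1$, with minimal isometric immersions $y:F\to\rn^n$ and $\psi:F\to\sn^l$. Let $c>0$, let $(z,a):\rn\to\rn^2$ be a curve parametrized by arc length, and consider the immersion
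$$x:\rn\times F\to\rn\times\rn^n\times\rn^{l+1},\qquad x=\big(z(r),\ c\,y,\ a(r)\psi\big).$$
Assume that $a$ and $|H|$ are bounded, that $\Delta H=\lambda H$, and that $|H|$ is not constant. Then $m=4$ and $\lambda>0$. After a homothety making $\lambda=4$ and a translation of $r$, we have $c<1$ and, with $k=\sqrt{1-c^2}$,
$$a=k\cos r,\qquad z'=\pm\sqrt{1-k^2\sin^2r}.$$
\end{theorem}
\begin{proof}
The induced metric is $dr^2+G\,g_F$, where $G=c^2+a^2$. Put $\sigma=G^{d/2}$. On $F$, the map $y$ is harmonic and $\psi$ is an eigenfunction for the eigenvalue $d$. So $\Delta y=0$ and, for any function $v(r)$,
$$\Delta v=-\frac{(\sigma v')'}{\sigma},\qquad\Delta(v\psi)=(Lv)\psi,\quad\text{where}\quad Lv=\Delta v+\frac dG\,v .$$
Thus $-mH=(\Delta z,0,(La)\psi)$, and \eqref{main} becomes
\begin{equation}\label{ode}
\Delta(\Delta z-\lambda z)=0,\qquad L(La-\lambda a)=0 .
\end{equation}

A bounded solution of $Lv=0$ must vanish. Indeed, $\sigma$ is bounded, so the variable $\tau=\int_0^r\sigma^{-1}$ ranges over $\rn$, and the equation reads $v_{\tau\tau}=\frac dG\sigma^2v$. Then $v^2$ is a bounded convex function of $\tau$, so $v$ is constant, and therefore zero.

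Since $|La|\leq m|H|$, this applies to $v=La-\lambda a$ and gives $La=\lambda a$, that is
\begin{equation}\label{a}
(\sigma a')'=\sigma\Big(\frac dG-\lambda\Big)a .
\end{equation}
If $a$ were constant, then $z'$ and $\sigma$ would be constant, and so would $|H|$. Hence $a$ is not constant. In particular $La\not\equiv0$, so $\lambda\neq0$.

Put $u=\Delta z/\lambda$, so that $-mH=\lambda(u,0,a\psi)$. The first equation in \eqref{ode} says that $\sigma(z'-u')$ is a constant $b$, and $\la H,\partial_rx\ra=0$ says that
\begin{equation}\label{normal}
z'u+aa'=0 .
\end{equation}
Consequently
\begin{equation}\label{norm}
(u^2+a^2)'=2u(u'-z')=-\frac{2bu}{\sigma},
\end{equation}
and $b\neq0$, because $|H|$ is not constant.

Next, let $Z=\sigma z'$. Then $Z^2=\sigma^2-(\sigma a')^2$ and, by \eqref{a},
$$(Z^2)'=\frac dG\,\sigma^2G'-\Big(\frac dG-\lambda\Big)\sigma^2G'=\lambda G^{m-1}G' .$$
So $Z^2=P(G)$, where $P(t)=\frac\lambda mt^m+K$ for some constant $K$.

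Choose an interval on which $G'=2aa'$ does not vanish. There, \eqref{normal} shows that $z'\neq0$, that $u/\sigma=-G'/(2Z)$, and that
$$u^2+a^2=\frac{a^2}{(z')^2}=R(G),\quad\text{where}\quad R(t)=\frac{(t-c^2)\,t^{m-1}}{P(t)} .$$
Substituting in \eqref{norm} gives $R'(G)=b/Z$. Hence
$$P(t)\,R'(t)^2=b^2\neq0$$
on an interval, and so as an identity of rational functions.

If $K\neq0$, then $P$ has a simple complex root. At this root $P\,(R')^2$ has odd order, which is impossible. Therefore $K=0$, $R(t)=\frac m\lambda(1-c^2/t)$, and the identity becomes
$$\frac m\lambda\,c^4\,t^{m-4}=b^2 .$$
This proves that $m=4$ and $\lambda>0$.

A homothety preserves the form of $x$, so we may assume $\lambda=4$. The relation $Z^2=P(G)$, which holds on all of $\rn$, now reads $(z')^2=G$. Hence $(a')^2+a^2=1-c^2$, and $c<1$. Finally, \eqref{a} gives
$$a''=\frac{3a\big(1-(a')^2\big)}{G}-4a=-a .$$
After a translation of $r$ we obtain $a=k\cos r$, and then $(z')^2=G=1-k^2\sin^2r$.
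\end{proof}

\end{document}
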